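\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def \a {\alpha}
\def \b {\beta}
\def \g {\gamma}
\def \d {\delta}
\def \e {\varepsilon}
\def \k {\kappa}
\def \s {\sigma}
\def \n {\nabla}
\def \p {\partial}
\def \th {\theta}
\def \O {\Omega}
\def \cC {\mathcal{C}}
\def \cE {\mathcal{E}}
\def \cL {\mathcal{L}}
\def \cM {\mathcal{M}}
\def \cT {\mathcal{T}}
\def \fmin {\phi_{\min}}
\def \id {\mathrm{id}}
\def \ddt {\frac{d}{dt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
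\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Finite flocks in open space]{Global existence and stability of finite flocks in open space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Euler alignment system in $\R^n$ with the singular kernel $|x|^{-n-\a}$, $0<\a<2$, for flocks of compact support. The known multi-dimensional regularity theory needs a density bounded from below, and so excludes such flocks. We prove local well-posedness, and global existence with exponential flocking for nearly aligned data, in every dimension and in two regimes. In the first, the density is smooth and has an arbitrary vacuum set. In the second, it jumps to zero across a free boundary, which is shown to keep $C^{1+\g}$ regularity and to converge to a limiting shape.
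\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the hydrodynamic version of the Cucker--Smale model \cite{CS},
\begin{equation}\label{e:main}
\left\{
\begin{split}
\rho_t + \n \cdot (\rho u) & = 0, \\
(\rho u)_t + \n\cdot(\rho u\otimes u) &= \rho\, \cC_\phi(\rho,u),
\end{split} \right. \qquad (x,t)\in \R^n \times \R_+,
\end{equation}
with the strongly singular alignment force
\begin{equation}\label{e:C}
\cC_\phi(\rho,u)(x)=\mathrm{p.v.}\int \phi(x-y)(u(y)-u(x))\rho(y)\,dy,\qquad \phi(z)=\frac1{|z|^{n+\a}},\quad 0<\a<2.
\end{equation}
The basic object that the model is meant to describe is a finite flock: a compactly supported density surrounded by empty space. For bounded kernels this is the standard setting, see \cite{TT,HT}. For the kernel \eqref{e:C} the force is a fractional diffusion with coefficient $\rho$, and the regularity theory has been built on a positive lower bound for $\rho$.

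Under such a bound, global regularity on the circle was proved by Shvydkoy and Tadmor \cite{ST1,ST3} and by Do, Kiselev, Ryzhik and Tan \cite{DKRT}. It extends to unidirectional flows on $\T^n$ \cite{LS,LMTX}, with the range $\a<1$ settled recently by Tan and Xue \cite{TX}. For general flows in several dimensions the global results are perturbative. Shvydkoy \cite{S} treated nearly aligned flocks on $\T^n$, with a threshold that degenerates as $\min\rho_0\to0$. Danchin, Mucha, Peszek and Wr\'oblewski \cite{DMPW} work on $\R^n$ with $\a>1$ and a density close to a positive constant, hence of infinite mass. The density is also close to a constant in the global results with pressure \cite{CTT,BMTX}. In the presence of vacuum, solutions can lose regularity even in one dimension \cite{T,AC}, and the existence results of Fabisiak and Peszek \cite{FP} and of Cygan and Karch \cite{CK} concern weak solutions on the line. The absence of an existence theory with vacuum in Euclidean space is pointed out in \cite{FP}. We know of no earlier construction of regular finite flocks for \eqref{e:main}--\eqref{e:C} with general velocities in dimension $n\geq2$, even for a short time.

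Our goal is to provide this theory and to show that finite flocks are stable. Let $\rho_0\geq0$ be bounded and compactly supported. By a \emph{regular solution} on $[0,T)$ we mean a pair $(\rho,u)$ with the following properties. The field $u$ is continuous, and it is bounded and Lipschitz in $x\in\R^n$ locally uniformly in $t$. The density $\rho(t)$ is the image of $\rho_0$ under the flow $X(t)$ of $u$. Finally, for all $\chi\in C_c^\infty(\R^n\times[0,T);\R^n)$,
\begin{multline}\label{e:weak}
\iint\rho u\cdot(\chi_t+u\cdot\n\chi)\,dx\,dt+\int\rho_0u_0\cdot\chi(0)\,dx\\
=\frac12\iiint\phi(x-y)(u(x)-u(y))\cdot(\chi(x)-\chi(y))\rho(x)\rho(y)\,dx\,dy\,dt .
\end{multline}
The velocity has no meaning outside the flock, so uniqueness refers to $\rho$ and $\rho u$. The mass $\cM=\int\rho\,dx$ and the mean velocity $\bar u=\cM^{-1}\int\rho u\,dx$ are conserved. Every profile $\rho_\infty$ gives a traveling wave $(\rho_\infty(x-t\bar u),\bar u)$, called a flocking state.

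The first result concerns smooth densities. Nothing is assumed about the set where they vanish. The normalization of the support is no restriction, in view of the symmetry $(\rho,u)\mapsto(\lambda^{-\a}\rho,\lambda^{-1}u)(\lambda x,t)$.

\begin{theorem}\label{t:smooth}
Let $n\geq1$, $0<\a<2$, and let $m>n/2+3$ be an integer. Any data $0\leq\rho_0\in C_c^\infty(B_1)$, $\rho_0\not\equiv0$, $u_0\in C^\infty(\R^n)$ generate a unique regular solution on some interval $[0,T)$, and this solution is smooth. There is $N=N(n,\a,m)$ such that if, for some $R\geq2$,
\begin{equation}\label{e:data}
\|\rho_0\|_{H^{m+1}},\ \ \|u_0-\bar u\|_{H^m(B_2)},\ \ \cM^{-1}\ \leq R,\qquad A_0:=\sup_{B_2}|u_0-\bar u|\leq R^{-N},
\end{equation}
then the solution is global. In this case there are $\d>0$ and $\rho_\infty\in C_c^\infty(\R^n)$ such that, for all $k$,
\[
\|u(t)-\bar u\|_{C^k}+\|\rho(t)-\rho_\infty(\cdot-t\bar u)\|_{C^k}\leq C_ke^{-\d t},\qquad |\rho_\infty-\rho_0|_\infty\leq R^NA_0^{1/m}.
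\]
\end{theorem}

The second result concerns flocks with a sharp edge, for which \eqref{e:main} is a free boundary problem. We write $\p_\nu$ for the normal derivative.

\begin{theorem}\label{t:sharp}
Let $n\geq1$ and $0<\a<2$. There is $\g_0(\a)\in(0,1)$ such that the following holds for $0<\g<\g_0$. Let $\O$ be a bounded open set with $C^2$ boundary, and let $\rho_0=\varrho\,1_\O$, where $\varrho\in C^1(\overline\O)$ is strictly positive. Let $u_0\in C^{1+\g}(\overline\O)$ satisfy $\p_\nu u_0=0$ on $\p\O$. Then there is a unique regular solution on some interval $[0,T)$. The set $\O_t=X(t,\O)$ is of class $C^{1+\g}$, the density is $C^\g$ and strictly positive up to the boundary in $\O_t$, and $u(t)\in C^{1+\g}(\overline{\O}_t)$ with $\p_\nu u=0$ on $\p\O_t$.

There are $\e_0,\k,C>0$, depending on $\O,\varrho,\a,\g$, such that if $\e:=\|u_0-\bar u\|_{C^{1+\g}}\leq\e_0$, then the solution is global and
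\[
\|u(t)-\bar u\|_{C^{1+\g}(\overline\O_t)}+\|X(t)-t\bar u-X_\infty\|_{C^{1+\g}(\overline\O)}\leq C\e e^{-\k t}
\]
for a diffeomorphism $X_\infty$ with $\|X_\infty-\id\|_{C^{1+\g}}\leq C\e$.
\end{theorem}

By interpolation, Theorem~\ref{t:sharp} applies whenever $\|u_0-\bar u\|_{C^2}\leq R$ and $|u_0-\bar u|\leq cR^{-(1+\g)/(1-\g)}$ in $\O$, with $R\geq1$. So in both theorems only the amplitude has to be small. Both also assert stability: a flocking state of either kind, after a small perturbation of its velocity, converges to a nearby flocking state. The Neumann condition on $\p\O_t$ is not imposed on the solution. It is produced by the equation, and the assumption on $u_0$ is the corresponding compatibility condition. We do not treat edges of intermediate type, such as $\rho_0\sim\mathrm{dist}(x,\p\O)^\b$ with finite $\b>0$.

The strategy comes from \cite{S}. The amplitude decays exponentially regardless of regularity. As long as a higher norm is under control, this decay passes to $\n u$, which becomes small and integrable in time. The density is then almost frozen, and the higher norm cannot break through its bound. In \cite{S} the last step uses a nonlinear maximum principle multiplied by $\min\rho$, and we need substitutes for it.

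For smooth flocks the substitute is Lemma~\ref{l:damp}: derivatives of every order are damped at a rate set by the total mass. The density is controlled, as in \cite{S}, through the $e$-quantity of \cite{ST1,DKRT,HT}. We also use the inequality $|\n\rho|^2\lesssim\rho|\n^2\rho|_\infty$, a classical tool for degenerate equations; compare the local theory of fractional porous medium flow in \cite{CJ}. The proof gives the same result on $\T^n$, with arbitrary vacuum.

For sharp edges we use Lagrangian coordinates, as Danchin and Mucha \cite{DM} did for density patches in viscous fluids. The substitute is then a parabolic Schauder estimate up to the boundary for regional operators with time-dependent kernels, Proposition~\ref{p:lin}. Its elliptic counterpart for the regional fractional Laplacian is due to Fall \cite{F} and Fall and Ros-Oton \cite{FR}, who found the exponent that limits the boundary regularity. We follow the blow-up scheme of those papers and of Serra \cite{Se}, and use weighted means as in Giaquinta and Struwe \cite{GS}. The Liouville theorems that we need are proved below.

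\section{Uniqueness and smooth flocks}\label{s:smooth}

By Galilean invariance we assume from now on that $\bar u=0$.

\medskip

\noindent\textsc{Lagrangian formulation and uniqueness}. Let $d\mu=\rho_0\,da$. Under a double integral, $\d f$ stands for the difference of the values of $f$ at the two points. For a bi-Lipschitz map $X$ put
\[
\cE_X(f,\psi)=\frac12\iint\phi(\d X)\,\d f\,\d\psi\,d\mu\,d\mu,\qquad [f]^2_\mu=\cE_\id(f,f).
\]
The density of a regular solution is bounded, so Lipschitz test functions are allowed in \eqref{e:weak}. Choosing those transported by the flow, we find that $V=u\circ X=X_t$ satisfies
\begin{equation}\label{e:lag}
\ddt\int V\psi\,d\mu+\cE_{X(t)}(V,\psi)=0,\qquad V(0)=u_0,
\end{equation}
for all Lipschitz $\psi$. Conversely, testing \eqref{e:lag} with $\chi\circ X$ gives \eqref{e:weak}. We regard \eqref{e:lag} as an equation in the closure of Lipschitz functions under the norm $\|f\|_{L^2(\mu)}+[f]_\mu$.

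Let $X^i=\id+\int_0^tW^i\,ds$, $i=1,2$, be uniformly bi-Lipschitz on $[0,T]$. Let $V^i$ solve \eqref{e:lag} with $X=X^i$, and suppose $V^2$ is uniformly Lipschitz. We have
\[
|\phi(\d X^1)-\phi(\d X^2)|\,|\d V^2|\lesssim\phi(a-b)\,|\d(X^1-X^2)|.
\]
Testing the difference of the equations with $Z=V^1-V^2$ therefore gives
\begin{equation}\label{e:contr}
\|Z(t)\|^2_{L^2(\mu)}+\int_0^t[Z]_\mu^2\,ds\lesssim\int_0^t[X^1-X^2]^2_\mu\,ds\leq T\int_0^t\int_0^s[W^1-W^2]_\mu^2\,d\tau\,ds.
\end{equation}
For two regular solutions $W^i=V^i$, and Gr\"onwall's lemma yields $Z=0$ $\mu$-almost everywhere. This proves uniqueness in both theorems.

\medskip

\noindent\textsc{Reduction to the torus}. In the rest of this section $\phi$ denotes a kernel on $\T^n=\R^n/2\pi\Z^n$ which is even, smooth away from the origin, bounded below by $\fmin>0$, and equal to $|z|^{-n-\a}$ for $|z|\leq3$. We multiply $u_0$ by a cut-off supported in $B_2$ and equal to $1$ on $B_1$, and solve
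\begin{equation}\label{e:per}
\rho_t+\n\cdot(\rho u)=0,\qquad u_t+u\cdot\n u=\cC_\phi(\rho,u)\qquad\text{on }\T^n.
\end{equation}
As long as $\rho$ is supported in $B_{3/2}$, one copy of $\rho$ together with the periodic field $u$ solves \eqref{e:main} on $\R^n$.

Put $\k=\fmin\cM$. The momentum is zero, so $\cC_\phi(\rho,u)=\cC_{\phi-\fmin}(\rho,u)-\k u$. The maximum principle gives the usual alignment estimate
\begin{equation}\label{e:A}
A(t):=|u(t)|_\infty\leq A_0e^{-\k t}.
\end{equation}
Thus the support stays in $B_{3/2}$ for a short time in general, and for all time if $A_0\leq\k/2$. The latter follows from \eqref{e:data} when $N$ is large.

Let $\cL_\phi f=\cC_\phi(1,f)$. The kernel differs from the periodization of $|z|^{-n-\a}$ by a smooth function. Hence the symbol of $-\cL_\phi$ is $\lambda(\xi)=c|\xi|^\a+c'+O(|\xi|^{-\infty})$, and $\lambda(\xi)\sim|\xi|^\a$ on $\Z^n$. Taking the divergence in \eqref{e:per} and using $\cC_\phi(\rho,u)=\cL_\phi(\rho u)-u\cL_\phi\rho$, we see that $e=\n\cdot u+\cL_\phi\rho$ satisfies
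\begin{equation}\label{e:e}
e_t+\n\cdot(ue)=(\n\cdot u)^2-\tr(\n u)^2 .
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm and $|\cdot|_s$ for the $\dot H^s$ norm, with $|u|_k^2=\sum_{|\b|=k}\|\p^\b u\|^2$ for integer $k$. We also set
\[
\|\rho\|_*=\sum_\xi(1+|\xi|^2)|\hat\rho(\xi)|,\qquad[u]_*=\sum_\xi|\xi||\hat u(\xi)|,\qquad\s=1-\frac\a2 .
\]

\medskip

\noindent\textsc{Damping by mass}. The following lemma uses no lower bound on the density.

\begin{lemma}\label{l:damp}
Let $k\geq2$ and $0<\e\leq1$. For smooth $u$ and $\rho\geq0$,
\begin{multline*}
\sum_{|\b|=k}\int\p^\b u\cdot\p^\b\cC_\phi(\rho,u)\,dx\leq-\big(\k-C\e^{2-\a}\|\rho\|_*\big)|u|_k^2\\
+C\big(\e^{-1-\a}\|\rho\|_*|u|_{k-\s}+[u]_*|\rho|_{k-1+\a}\big)|u|_k,
\end{multline*}
where $C=C(n,\a,k)$.
\end{lemma}

\begin{proof}
Put $w=\p^\b u$ and $v_i=\p^{\b-e_i}u$. The Leibniz rule gives
\[
\p^\b\cC_\phi(\rho,u)=\cC_\phi(\rho,w)+\sum_i\b_i\,\cC_\phi(\p_i\rho,v_i)+\mathcal R .
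\]
Split $\phi=\phi_1+\phi_2$, where $\phi_1=\chi(z/\e)(\phi-\fmin)\geq0$ and $\chi$ is a standard radial cut-off. Then $\phi_2\geq\fmin$ is smooth, and $\|\phi_2\|_{W^{1,1}}\lesssim\e^{-1-\a}$. Let
\[
D=\iint\phi_1(x-y)|w(y)-w(x)|^2\rho(y)\,dx\,dy .
\]
For the leading term we have
\[
\begin{split}
\int w\cdot\cC_{\phi_1}(\rho,w)&=-\frac12D-\frac12\int|w|^2\cL_{\phi_1}\rho\leq-\frac12D+C\e^{2-\a}\|\rho\|_*\|w\|^2,\\
\int w\cdot\cC_{\phi_2}(\rho,w)&=\int\rho w\cdot(\phi_2*w)-\int|w|^2\phi_2*\rho\leq C\e^{-1-\a}\|\rho\|_*|u|_{k-1}\|w\|-\k\|w\|^2 .
\end{split}
\]

Next, let $f=\p_i\rho$ and $v=v_i$. By symmetrization,
\[
\int w\cdot\cC_{\phi_1}(f,v)=\frac12\iint\phi_1\,(v(y)-v(x))\cdot\big[(w(x)-w(y))f(y)+w(y)(f(y)-f(x))\big].
\]
Since $\rho\geq0$, we have $f^2\leq2\rho|\n^2\rho|_\infty$. So the first part is at most $C\|\rho\|_*^{1/2}|v|_{\a/2}D^{1/2}$. The second is at most
\[
C\|\rho\|_*\|w\|\int_{|z|\lesssim1}|z|^{1-n-\a}\|v(\cdot+z)-v\|\,dz\lesssim\|\rho\|_*\|w\|\,|v|_{\a/2}.
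\]
Here $|v|_{\a/2}\lesssim|u|_{k-\s}\lesssim|u|_k$, and $D^{1/2}$ is absorbed by Young's inequality. The contribution of $\phi_2$ is at most $C\e^{-1-\a}\|\rho\|_*\|v\|\|w\|$.

Finally, $\mathcal R$ is a bilinear Fourier multiplier. If $\xi$ is the frequency of $\rho$ and $\eta$ that of $u$, its symbol is bounded by
\[
C|\xi|^2(|\xi|+|\eta|)^{k-2}|\lambda(\xi+\eta)-\lambda(\xi)|\lesssim
\begin{cases}|\xi|^2|\eta|^{k-2+\a},&|\eta|\geq|\xi|/2,\\ |\xi|^{k-1+\a}|\eta|,&|\eta|<|\xi|/2.\end{cases}
\]
Hence $\|\mathcal R\|\lesssim\|\rho\|_*|u|_{k-2+\a}+[u]_*|\rho|_{k-1+\a}$. As $k-2+\a<k-\s$, the lemma follows.
\end{proof}

Let $y_k=|u|_k$ and $E_k=\|e\|_{H^{k-1}}$, so that $|\rho|_{k-1+\a}\lesssim y_k+E_k$. We combine the lemma with the standard product inequality
\[
\|\n^if\,\n^jg\|\lesssim|f|_\infty\|g\|_{H^{i+j}}+|g|_\infty\|f\|_{H^{i+j}},
\]
applied to $\n u$ and $e$. For $k\geq m$, equations \eqref{e:per} and \eqref{e:e} give
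\begin{align}
y_k'&\leq-\big(\k-C\e^{2-\a}\|\rho\|_*\big)y_k+C\e^{-1-\a}\|\rho\|_*|u|_{k-\s}+C[u]_*(y_k+E_k),\label{e:y}\\
E_k'&\leq C[u]_*(y_k+E_k)+C|e|_\infty y_k.\label{e:E}
\end{align}

\medskip

\noindent\textsc{Local existence}. Add $\tau\Delta\rho$ and $\tau\Delta u$, $\tau>0$, to the right hand sides in \eqref{e:per}. The nonlinearities have order $\max(1,\a)<2$, so the result is a semilinear parabolic system. It has a smooth solution for as long as $(\rho,u)$ stays bounded in $H^{m-1}$. The sign and the mass of $\rho$ are preserved, and $|u|_\infty$ does not increase. Equation \eqref{e:e} acquires only the term $\tau\Delta e$, so \eqref{e:y} and \eqref{e:E} still hold.

Put $Y_k=\cM+y_k+E_k$. Since $m>n/2+3$, we have $\|\rho\|_*+[u]_*+|e|_\infty\lesssim Y_m$. With $\e=1$ we get $Y_k'\leq C_kY_mY_k$. So all Sobolev norms are bounded uniformly in $\tau$ for a time of order $1/Y_m(0)$. Letting $\tau\to0$ produces a smooth solution of \eqref{e:per}, which can be continued as long as $Y_m$ is bounded.

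\medskip

\noindent\textsc{Breakthrough scenario}. Assume \eqref{e:data}, so that $Y_m(0)\lesssim R$ and $\k\gtrsim1/R$. Suppose that $Y_m$ first reaches the level $C_*R^3$ at a time $t^*$, where $C_*$ will be fixed below. Let $P$ denote any quantity bounded by a power of $R$ whose exponent depends only on $n,\a,m,C_*$.

On $[0,t^*]$ choose $\e$, with $1/\e\leq P$, so that the first term in \eqref{e:y} is at most $-\k y_m/2$. By interpolation,
\[
[u]_*\lesssim|u|_{m-1}\lesssim|u|_{m-\s}\lesssim A^{\s/m}y_m^{1-\s/m}.
\]
Young's inequality turns \eqref{e:y} into $y_m'\leq-\k y_m/4+PA$. Together with \eqref{e:A} this gives, for $N$ large,
\begin{equation}\label{e:dec}
y_m(t)\leq CRe^{-\k t/4},\qquad[u(t)]_*\lesssim A^{1/m}y_m^{1-1/m}\leq PA_0^{1/m}e^{-\k t/4}.
\end{equation}
Increasing $N$, we have $[u]_*\leq1$ and $\int_0^{t^*}[u]_*\,dt\leq1$. Integrating \eqref{e:e} along characteristics we get $|e|_\infty\lesssim R$. Then \eqref{e:E} gives
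\[
E_m\lesssim R+R\int_0^{t^*}y_m\,dt\lesssim R^3.
\]
Thus $Y_m\leq C_1R^3$ on $[0,t^*]$, with $C_1$ independent of $C_*$. The choice $C_*=2C_1$ rules out $t^*$. The solution is therefore global, and \eqref{e:dec} holds for all time.

\medskip

\noindent\textsc{Flocking and stability}. Let $k>m$, and allow constants to depend on $k$ and $R$. The same choice of $\e$ and the same interpolation give
\[
y_k'\leq-\frac\k4y_k+Ce^{-\k t/4}(1+y_k+E_k),\qquad E_k'\leq Ce^{-\k t/4}E_k+Cy_k .
\]
For $K$ large, $z=1+Ky_k+E_k$ satisfies $z'\leq Ce^{-\k t/4}z$ and is therefore bounded. The first inequality then gives $y_k\leq Ce^{-\k t/8}$. So $\rho_t=-\n\cdot(\rho u)$ decays at this rate in every $C^k$, and $\rho$ converges to a smooth $\rho_\infty$ supported in $\overline B_{3/2}$. Lastly, by \eqref{e:A} and \eqref{e:dec},
\[
|\rho_t|_\infty\lesssim\|\rho\|_*(A+[u]_*)\leq PA_0^{1/m}e^{-\k t/4}.
\]
Integration in time gives the bound on $\rho_\infty-\rho_0$. Theorem~\ref{t:smooth} is proved.

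\section{Flocks with a sharp edge}\label{s:sharp}

We return to $\phi(z)=|z|^{-n-\a}$ on $\R^n$. In this section $R$ denotes a radius. We fix
\begin{equation}\label{e:gamma}
0<\g<\g_0:=\min\{\a/2,\ q_*-1\},
\end{equation}
where $q_*=q_*(\a)>1$ is defined in Lemma~\ref{l:1D} below.

\medskip

\noindent\textsc{Reduction to a linear estimate}. Call a continuous family of maps $X(t):\overline\O\to\R^n$, $t\geq0$, \emph{admissible} if
\[
X(0)=\id,\qquad\|X(t)-\id\|_{C^{1+\g}}\leq\eta_0,\qquad|\n X(t)-\n X(s)|_\infty\leq|t-s|^{\g/\a}.
\]
Here $\eta_0=\eta_0(\O)$ is small. Extending $X(t)-\id$ by a fixed linear extension operator, we may then regard $X(t)$ as a diffeomorphism of $\R^n$ with bi-Lipschitz constant at most $2$. Put $\k=(2\diam\O)^{-n-\a}\cM$.

\begin{proposition}\label{p:lin}
Let $X$ be admissible, and let $u_0$ be as in Theorem~\ref{t:sharp}, with $\bar u=0$. The linear problem \eqref{e:lag} has a unique solution $V\in C(\R_+;L^2)\cap L^2_{loc}(\R_+;H^{\a/2}(\O))$. It satisfies
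\[
\|V(t)\|_{C^{1+\g}(\overline\O)}\leq C_0\|u_0\|_{C^{1+\g}}e^{-\k t},
\]
with $C_0$ independent of $X$. The normal derivative of $V\circ X^{-1}$ vanishes on the boundary of $X(t,\O)$.
\end{proposition}

Let us deduce Theorem~\ref{t:sharp}. Suppose $\|W(t)\|_{C^{1+\g}}\leq C_0\e e^{-\k t}$, where $\e=\|u_0\|_{C^{1+\g}}$. Then $X=\id+\int_0^{\min(t,T)}W\,ds$ is admissible if $T$ is small, since $\g<\a$. It is also admissible with $T=\infty$ if $\e$ is small. By the proposition, the corresponding $V$ obeys the same bound as $W$.

Iterate the map $W\mapsto V$, starting from $W=0$. By \eqref{e:contr}, on bounded time intervals the successive differences decay factorially in $C_tL^2$. By interpolation the iterates converge in $C_tC^1$. The limit $V$ solves \eqref{e:lag} with $X_t=V$ on $[0,T)$, and the proposition applies to it. Then $u=V\circ X^{-1}$ and $\rho\circ X=\rho_0/\det\n X$ define a regular solution. All assertions of the theorem follow, with $X_\infty=\id+\int_0^\infty V\,dt$.

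The rest of the paper is the proof of Proposition~\ref{p:lin}. Existence and uniqueness follow from Lions' theorem for bounded, coercive forms depending measurably on time \cite{LM}. The momentum remains zero. So $e^{\k t}V$ solves \eqref{e:lag} with the nonnegative kernel $\phi(\d X)-(2\diam\O)^{-n-\a}$. Testing with $(e^{\k t}V\cdot\omega-|u_0|_\infty)_+$ for unit vectors $\omega$, we get
\begin{equation}\label{e:AV}
|V(t)|_\infty\leq|u_0|_\infty e^{-\k t}.
\end{equation}
We must transfer this decay to the $C^{1+\g}$ norm. The components decouple, so we treat $V$ as a scalar. For $t<0$ we set $X=\id$ and $V=u_0$. Then \eqref{e:lag} holds for all $t\in\R$ with the right hand side
\begin{equation}\label{e:F}
F(\psi)=1_{t<0}\,\cE_\id(u_0,\psi).
\end{equation}

\medskip

\noindent\textsc{Local coordinates}. Fix $t_0\geq0$ and $x\in\overline\O$. From a finite atlas choose a $C^2$ diffeomorphism $\Phi_0$ of $\R^n$ such that $\Phi_0^{-1}(\O)$ agrees with a half-space $\{y_n>\mathrm{const}\}$ in a ball of fixed radius around $y_0=\Phi_0^{-1}(x)$. Let $M=\n(X(t_0)\circ\Phi_0)(y_0)$. Choose an orthogonal matrix $O$ such that $M^{-1}O$ preserves $\{y_n>0\}$. With a small fixed $c>0$ put
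\begin{gather*}
\Phi(y)=\Phi_0(y_0+cM^{-1}Oy),\qquad D=\Phi^{-1}(\O),\\
Y(t,y)=c^{-1}O^{-1}X(t_0+t,\Phi(y)),\qquad w=c^{-n-\a}\varrho(\Phi)|\det\n\Phi|.
\end{gather*}
For a constant $\Lambda$ independent of $X,t_0,x$, the following holds.
\begin{itemize}
\item[(a)] $D\subset B_\Lambda$, and $D\cap B_1=H\cap B_1$, where $H=\{y_n>-d\}$ and $0\leq d\leq1$.
\item[(b)] $\Lambda^{-1}\leq w\leq\Lambda$, and $w$ is $\Lambda$-Lipschitz.
\item[(c)] For $-1<t\leq0$, the map $Y(t)$ is $\Lambda$-bi-Lipschitz on $D$, and $|\n Y-I|\leq\Lambda(|y|^\g+|t|^{\g/\a})$ on $D\cap B_1$.
\end{itemize}
We call any triple $(D,Y,w)$ with these properties a \emph{configuration}. Implicit constants will depend only on $n,\a,\g,\Lambda$. Up to a constant factor in $F$, the equation becomes
\begin{equation}\label{e:loc}
\ddt\int_DV\psi w\,dy+\cE_t(V,\psi)=F(\psi),\qquad\cE_t(f,\psi)=\frac12\iint_{D\times D}\phi(\d Y)\,\d f\,\d\psi\,w(y)w(z)\,dy\,dz.
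\end{equation}

Let $D_R=D\cap B_R$ and $I_R=(-R^\a,0)$. Let $\cT_R$ be the space of $\psi\in H^{\a/2}(D)$ that vanish outside $B_R$ and satisfy $\int\psi w=0$. We use the following quantities, all invariant under the rescaling $(y,t)\mapsto(ry,r^\a t)$:
\begin{align*}
\osc_Rf&=\inf_{c\in\R}R^{-n/2}\|f-c\|_{L^2(D_R)},&T_Rf&=\sum_{j\geq0}2^{-j(1+\a)}\osc_{2^jR}f,\\
[f]_R^2&=R^{\a-n}\iint_{D_R\times D_R}\phi(y-z)|\d f|^2,&\av{g}{R}^2&=R^{-\a}\int_{I_R}g(t)^2\,dt,\\
\|\psi\|_R^2&=R^{\a-n}\iint_{D\times D}\phi(y-z)|\d\psi|^2+R^{-n}\int_D\psi^2,&|F|_R&=\sup_{\psi\in\cT_R}\frac{R^{\a-n}|F(\psi)|}{\|\psi\|_R}.
\end{align*}
Shortening the time interval costs a factor: $\av{g}{R}\leq2^{j\a/2}\av{g}{2^jR}$. Hence
\begin{equation}\label{e:tail}
\av{T_RU}{R}\leq\sum_{j\geq0}2^{-j(1+\a/2)}\av{\osc_{2^jR}U}{2^jR}.
\end{equation}
By \eqref{e:gamma}, this series converges when the oscillation grows like $R^{1+\g}$.

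Test functions of mean zero improve the decay of the kernel. Let $k(y,z)=\phi(Y(t,y)-Y(t,z))w(z)$. For $\psi\in\cT_R$, $R\leq1/4$, and any constant $c$,
\begin{multline}\label{e:split}
\cE_t(f,\psi)=\frac12\iint_{D_{2R}\times D_{2R}}k(y,z)w(y)\,\d f\,\d\psi\\
+\int_{D_R}\psi w\int_{D\setminus B_{2R}}\Big[k(y,z)(f(y)-c)-\big(k(y,z)-k(0,z)\big)(f(z)-c)\Big]dz\,dy .
\end{multline}
We call these the near and far parts. In the far part $|k(y,z)-k(0,z)|\lesssim R|z|^{-n-\a-1}$. Take for $c$ the mean of $f$ over $D_R$ and sum over dyadic annuli. This gives
\begin{equation}\label{e:gen}
|\text{far part}|\lesssim R^{n/2-\a}\|\psi\|_{L^2}\,T_Rf,\qquad|\cE_t(f,\cdot)|_R\lesssim[f]_{2R}+T_Rf .
\end{equation}

The \emph{model case} is $D=H=\{y_n>-d\}$ with $d\in[0,\infty]$, $Y=y$ and $w=1$. There we define $\cE^0(f,\psi)$ by \eqref{e:split}, for any $R>0$ and any $f\in H^{\a/2}_{loc}(\overline H)$ with $T_Rf<\infty$. By dominated convergence, $\cE^0$ is the limit as $K\to\infty$ of the forms with kernels $\phi(z)\chi(z/K)$, where $\chi$ is a radial cut-off. So $\cE^0$ does not depend on $R$, and it is invariant under translations that preserve $H$. By oddness, $\cE^0(y_i,\psi)=0$ for $i<n$, and also for $i=n$ if $H=\R^n$.

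\medskip

\noindent\textsc{Preliminary estimates}. We first check that tangential linear functions are approximate solutions.

\begin{lemma}\label{l:cons}
In any configuration, for $\ell\in\R^n$, $R\leq1/4$ and $-R^\a\leq t\leq0$,
\[
|\cE_t(\ell\cdot y,\cdot)|_R\lesssim|\ell|R^{1+\g}+|\ell_n|R\Big(\frac R{R+d}\Big)^\a .
\]
\end{lemma}

\begin{proof}
Let $f=\ell\cdot y$ and $\psi\in\cT_R$ with $\|\psi\|_R=1$. Then $\Psi=\psi w$ is a test function for the model, with $\|\Psi\|_R\lesssim1$ and $\|\Psi\|_{L^1}\lesssim R^n$. We compare $\cE_t(f,\psi)$ with $w(0)\cE^0(f,\Psi)$, using \eqref{e:split} with $c=0$ and $k^0=w(0)\phi(y-z)$.

On $D_{2R}\times D_{2R}$ we have $k=k^0(1+O(R^\g))$ and $\d\Psi=w(y)\d\psi+O(|\psi(z)||y-z|)$. So the near parts differ by $O(R^{n-\a}R^\g[f]_{2R})=O(R^{n-\a}|\ell|R^{1+\g})$. For $y\in D_R$ and $z\in D_1\setminus B_{2R}$, properties (b) and (c) give
\[
|k-k^0|+|z|\,|\n_y(k-k^0)|\lesssim|z|^{\g-n-\a}.
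\]
As $\g<\a$, this region contributes $O(|\ell|R^{1+\g-\a}\|\Psi\|_{L^1})$ to the difference of the far parts. The region $|z|\geq1$ contributes $O(|\ell|R\|\Psi\|_{L^1})$ to each of them, which is smaller.

It remains to bound $\cE^0(f,\Psi)=\ell_n\cE^0(y_n,\Psi)$. For $d\leq2R$ we use \eqref{e:gen}. For $d>2R$ we subtract the form on $\R^n$, which vanishes. What is left is the far integral over $\R^n\setminus H$, and this is $O(Rd^{-\a}\|\Psi\|_{L^1})$.
\end{proof}

As a consequence, the functional \eqref{e:F} satisfies
\begin{equation}\label{e:Fb}
|F|_R\lesssim\|u_0\|_{C^{1+\g}}R^{1+\g},\qquad R\leq1/4.
\end{equation}
To see this, use first the chart centered at $(0,x)$, and let $g=u_0\circ\Phi$ with $\|u_0\|_{C^{1+\g}}=1$. In this chart $\n\Phi(0)=cO$. The condition $\p_\nu u_0=0$ at the point $\Phi(-de_n)$ therefore gives $|\p_ng(0)|\lesssim d^\g$; for $d=1$ this is trivial. Apply Lemma~\ref{l:cons} with $\ell=\n g(0)$, and apply \eqref{e:gen} to the remainder $g-g(0)-\ell\cdot y$. Since $d^\g R^\a\leq R^\g(R+d)^\a$, we obtain \eqref{e:Fb}. The chart centered at $(t_0,x)$ differs from this one by a linear map of bounded distortion. So \eqref{e:Fb} holds there for small $R$, and for $R\sim1$ it is immediate.

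Next comes the local energy estimate.

\begin{lemma}\label{l:en}
There is a power of two $L=L(\a)$ with the following property. Let $U\in L^2(I_{LR};H^{\a/2}_{loc})$ solve \eqref{e:loc} on $I_{LR}$ for all $\psi\in\cT_{LR}$, either in a configuration with $LR\leq1/4$ or in the model case. Put $\Theta=\av{T_{LR}U+|F|_{LR}}{LR}$. Then there is a function $c(t)$ such that $\tilde U=U-c(t)$ satisfies, for $0<h<R^\a$,
\begin{gather*}
\av{[U]_R+R^{-n/2}\|\tilde U\|_{L^2(D_R)}}{R}\lesssim\Theta,\\
\av{R^{-n/2}\|\tilde U(t)-\tilde U(t-h)\|_{L^2(D_R)}}{R}\lesssim(h/R^\a)^{1/2}\,\Theta .
\end{gather*}
\end{lemma}

\begin{proof}
Let $R\leq r\leq LR$, and let $\eta$ be a cut-off supported in $B_r$ and equal to $1$ on $B_{r/2}$. Let $c(t)$ be the mean of $U$ with respect to $\eta^2w$. Then $\|\tilde U\|_{L^2(D_{2r})}\lesssim r^{n/2}T_rU$. For any $\psi\in H^{\a/2}(D)$ vanishing outside $B_r$ we have $\int\tilde U\psi w=\int U(\psi-\lambda\eta^2)w$, where the constant $\lambda$ is such that $\psi-\lambda\eta^2\in\cT_r$. By \eqref{e:gen},
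\begin{equation}\label{e:dt}
\Big|\ddt\int\tilde U\psi w\Big|\lesssim r^{n-\a}\big([U]_{2r}+T_rU+|F|_r\big)\|\psi\|_r .
\end{equation}
This justifies testing the equation with $\eta^2\tilde U\in\cT_r$. In the near part we use the identity
\[
\d\tilde U\,\d(\eta^2\tilde U)=|\d(\eta\tilde U)|^2-\tilde U(y)\tilde U(z)|\d\eta|^2,
\]
and in the far part we use \eqref{e:gen}. Since $\|\eta^2\tilde U\|_r\lesssim[\eta\tilde U]_{2r}+T_rU$, Young's inequality gives
\[
r^{\a-n}\ddt\int\eta^2\tilde U^2w+c_0[\eta\tilde U]_{2r}^2\lesssim(T_rU)^2+|F|_r^2 .
\]
A cut-off in time yields $\av{[U]_{r/2}}{r/2}\lesssim\Theta$ for all such $r$.

Now fix $c(t)$ by taking $r=2R$. The first claim follows. For the second, integrate \eqref{e:dt} over $(t-h,t)$ with $\psi=\eta^2(\tilde U(t)-\tilde U(t-h))$. Then average over $t\in I_R$ and apply the Cauchy--Schwarz inequality. If $L\geq2\max(4,2^{1/\a})$, all the resulting terms are controlled by the bound just proved.
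\end{proof}

\medskip

\noindent\textsc{Liouville theorems}. On the half-line let
\[
\cL\psi(x)=\mathrm{p.v.}\int_0^\infty\frac{\psi(y)-\psi(x)}{|x-y|^{1+\a}}\,dy .
\]
Let $\mathcal D$ be the set of $\psi\in C_c^\infty([0,\infty))$ that are constant near $0$ and have zero integral. For $\psi\in\mathcal D$ we have $|\cL\psi|\lesssim(1+x)^{-2-\a}$. The next lemma is a variant, for very weak solutions, of the one-dimensional classification in \cite{FR}.

\begin{lemma}\label{l:1D}
There is $q_*\in(\max\{1,\a\},1+\a)$ with the following property. Suppose that $0<p<q_*$, that $\int_0^Rg^2\lesssim R^{1+2p}$ for $R\geq1$, and that $\int_0^\infty g\,\cL\psi=0$ for all $\psi\in\mathcal D$. Then $g$ is constant.
\end{lemma}

\begin{proof}
Let $\a-1<\re q<\a$, and put $\zeta=q(q+1-\a)$ and $m_j=(j+1)(j+\a)$. Substitute $y\mapsto1/y$ on $(1,\infty)$ and expand $(1-y)^{-1-\a}=\sum a_jy^j$, where $a_j>0$. We obtain
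\[
x^{\a-q}\cL x^q=\int_0^1\frac{(y^q-1)(1-y^{\a-1-q})}{(1-y)^{1+\a}}\,dy=\zeta S(q),\qquad S(q)=\sum_{j\geq0}\frac{b_j}{m_j-\zeta},
\]
where $b_j=a_j(2j+1+\a)/m_j>0$ and $b_j=O(j^{\a-1})$. Write $\hat f(q)=\int_0^\infty x^qf\,dx$ for the Mellin transform. For $\psi\in\mathcal D$, the symmetry of $\cL$ and an integration by parts give
\begin{equation}\label{e:mellin}
\widehat{\cL\psi}(q)=-qS(q)J(q),\qquad J(q)=\int_0^\infty x^{q+1-\a}\psi'(x)\,dx .
\end{equation}
The symmetry may be used because the truncated integrals defining $\cL x^q$ are $O(x^{\re q-\a})$ uniformly. The function $J$ is entire and $J(\a)=0$. By analytic continuation, \eqref{e:mellin} holds in the strip $-1<\re q<1+\a$, where the only pole of $S$ is $q=\a$.

We locate the zeros of $S$ in this strip. If $\zeta$ is not real, then $\im S\neq0$. If $\zeta<m_0=\a$, then $S>0$. The remaining points are $q\in[\a,1+\a)$. On $(\a,1+\a)$ the function $S$ increases from $-\infty$ to $+\infty$, and we define $q_*$ to be its zero. For $\a<1$ we must check that $q_*>1$. Restrict the integrals to $(0,K)$ and use $\int\psi=0$:
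\[
\widehat{\cL\psi}(1)=\lim_{K\to\infty}\int\psi(x)\frac{(K-x)^{1-\a}-x^{1-\a}}{1-\a}\,dx=\frac{J(1)}{(1-\a)(2-\a)}.
\]
Thus $S(1)<0$, as required. So $S_1(q)=(q-\a)S(q)$ is analytic and has no zeros in $-1<\re q<q_*$. For large $|\im q|$ we have $\re\zeta<0$, and therefore $\re S\geq\re\frac{b_0}{m_0-\zeta}\gtrsim|q|^{-2}$.

Let $k_1,k_2\in C_c^\infty(0,\infty)$. Define $\psi$ by $x^{1-\a}\psi'=-(xk_1)'-\a k_1$ and $\psi(\infty)=0$. Then $J=(q-\a)\hat k_1$, so $\psi\in\mathcal D$ and $\widehat{\cL\psi}=-qS_1\hat k_1$. Let $r$ be the inverse Mellin transform of $\hat k_2/S_1$. Shifting the contour shows that $\int|r(\lambda)|\lambda^s\,d\lambda<\infty$ for $-1<s<q_*$. With $(f\star h)(x)=\int f(x/\lambda)h(\lambda)\,d\lambda/\lambda$, a comparison of transforms gives
\[
\cL\psi\star r=\big(x\,(k_1\star k_2)\big)'.
\]
The class $\mathcal D$ is invariant under dilations, so $\int g(\lambda x)\cL\psi(x)\,dx=0$ for all $\lambda>0$. Moreover $\int|g(\lambda x)\cL\psi(x)|\,dx\lesssim\lambda^{-1/2}+\lambda^p$. By Fubini's theorem, $\int g\,(x\,(k_1\star k_2))'\,dx=0$. Letting $k_2$ tend to the Dirac mass at $1$, we conclude that $g'=0$.
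\end{proof}

\begin{lemma}\label{l:liou}
In the model case, let $U\in L^2_{loc}((-\infty,0];H^{\a/2}_{loc}(\overline H))$ solve \eqref{e:loc} with $F=0$ for all $\psi\in\bigcup_R\cT_R$. Suppose that $\av{\osc_RU}{R}\lesssim R^p$ for $R\geq1$, where $p\leq1+\g$. Then $U=b\cdot y+c(t)$, and $b_n=0$ unless $H=\R^n$.
\end{lemma}

\begin{proof}
If $p<-(n+\a)/2$, letting $R\to\infty$ shows that $U=c(t)$. So it suffices to deduce the statement for $p$ from the statement for $p-\a/2$.

Consider the differences $U(t-h,y)-U(t,y)$ with $h>0$, and $U(t,y+h)-U(t,y)$ with $h$ preserving $H$. They are again solutions. By \eqref{e:tail} and Lemma~\ref{l:en} they satisfy the growth condition with exponent $p-\a/2$. For the spatial differences we use here the standard bound
\[
R^{-n/2}\|U(\cdot+h)-U\|_{L^2(D_{R/2})}\lesssim(|h|/R)^{\a/2}[U]_R,\qquad|h|\leq R/4 .
\]
So each difference has the form $b\cdot y+c(t)$, and $b=0$ because $p-\a/2<1$. Hence $\n U$ is invariant under all these shifts. If $H=\R^n$, we are done. Otherwise we may take $H=\{y_n>0\}$, and with $y=(y',y_n)$ we have
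\[
U=b'\cdot y'+g(y_n)+c(t),\qquad\int_0^Rg^2\lesssim R^{1+2(1+\g)}\quad(R\geq1).
\]

Take $\Psi=\chi(y')\psi(y_n)$, where $\psi\in\mathcal D$ and $\chi\in C_c^\infty$ is even with integral $1$. Then $\int U\Psi$ is constant in time, so $\cE^0(U,\Psi)=0$. Let $\cL_H\Psi=\mathrm{p.v.}\int_H\phi(y-z)(\Psi(z)-\Psi(y))\,dz$. We have $\p_n\Psi=0$ near $\p H$ and $\int\Psi=0$. Therefore $\cL_H\Psi=O((1+|y|)^{-n-\a-1})$, uniformly with respect to smooth radial truncations of the kernel at $0$ and at infinity. It follows that $\int_HU\cL_H\Psi=0$. The term $c(t)$ does not contribute, and $b'\cdot y'$ drops out by parity. Also, $\int\cL_H\Psi\,dy'$ is a positive multiple of $\cL\psi$. Hence $\int g\,\cL\psi=0$, and $g$ is constant by Lemma~\ref{l:1D}.
\end{proof}

\medskip

\noindent\textsc{Main estimate}. We can now bound the first order expansion of a solution in terms of its amplitude.

\begin{lemma}\label{l:main}
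In any configuration, let $V\in L^2(I_1;H^{\a/2}(D))$ solve \eqref{e:loc}, with $|V|\leq1$ and $\av{|F|_R}{R}\leq R^{1+\g}$ for $R\leq1/4$. Then there is $\ell\in\R^n$, with $\ell_n=0$ if $d=0$, such that
\[
|\ell|\lesssim1,\qquad\av{\osc_R(V-\ell\cdot y)}{R}\lesssim R^{1+\g}\quad\text{for all }R\leq1 .
\]
\end{lemma}

\begin{proof}
Say that a slope $\ell$ is allowed at scale $R$ if $R\leq d$ or $\ell_n=0$. Let $\omega(R)$ be the minimum of $\av{\osc_R(V-\ell\cdot y)}{R}$ over allowed slopes, and let $\ell_R$ be a minimizer. Then $\omega(R)\lesssim1$ and $|\ell_R|\lesssim1/R$. If $\omega(R)\leq\th R^{1+\g}$ on $[r,1]$, comparison of consecutive dyadic scales gives
\begin{equation}\label{e:chain}
|\ell_R-\ell_{R'}|\lesssim\th R^\g,\qquad r\leq R'\leq R\leq1 .
\end{equation}
So it is enough to prove that $\omega(R)\lesssim R^{1+\g}$, and then take $\ell=\lim_{R\to0}\ell_R$.

Suppose this fails. Then there is a sequence of configurations and solutions, whose index we suppress, together with numbers $\th\to\infty$ and scales $r$ such that
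\begin{equation}\label{e:bad}
\omega(R)\leq\th R^{1+\g}\ \text{ on }[r,1],\qquad\omega(r)\geq\tfrac12\th r^{1+\g}.
\end{equation}
In particular $r\lesssim\th^{-1/(1+\g)}\to0$. We may assume that $d/r\to d_\infty\in[0,\infty]$ and that $w(0)\to w_\infty$.

If $d_\infty<\infty$, put $\ell=\ell_{\max(r,2d)}$, so that $\ell_n=0$. If $d_\infty=\infty$, put $\ell=\ell_r$. Then \eqref{e:chain} with $R=\min(2d,1)$ gives $|\ell_n|\lesssim\th d^\g$. In both cases, \eqref{e:chain} with $R\sim\th^{-1/(1+\g)}$ gives $|\ell|\lesssim\th^{1/(1+\g)}=o(\th)$. Define
\[
U(t,y)=\frac{V(r^\a t,ry)-r\ell\cdot y}{\th r^{1+\g}}-c(t),
\]
where $c(t)$ is chosen so that $U(t)$ has mean zero on the rescaled domain intersected with $B_1$.

By \eqref{e:bad} and \eqref{e:chain}, $\av{\osc_RU}{R}\lesssim R^{1+\g}$ for $1\leq R\leq1/r$. For $R>1/r$ the bound $\osc_RU(t)\lesssim R^{1+\g}$ holds at each time, because $|V|\leq1$ and $|\ell|\lesssim\th$. As in \eqref{e:tail}, we get $\av{T_RU}{R}\lesssim R^{1+\g}$ for $1\leq R\leq 1/r$, and the series converges uniformly along the sequence.

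The function $U$ solves \eqref{e:loc} with the coefficients $r^{-1}Y(r^\a t,ry)$ and $w(ry)$, and with a right hand side $\tilde F$. By Lemma~\ref{l:cons}, for each fixed $R\geq1$,
\[
\av{|\tilde F|_R}{R}\lesssim\frac{1+|\ell|}\th R^{1+\g}+\frac{|\ell_n|}{\th r^\g}R\Big(\frac{Rr}{Rr+d}\Big)^\a\longrightarrow0 .
\]
Indeed, the last term is zero if $d_\infty<\infty$, and it is $O((d/r)^{\g-\a}R^{1+\a})$ otherwise.

If $d_\infty<\infty$, a vertical translation by $o(1)$ places the flat boundary at $y_n=-d_\infty$. By Lemma~\ref{l:en} and the Kolmogorov--Riesz theorem, a subsequence of $U$ converges on every cylinder $I_R\times D_R$, strongly in $L^2$ and weakly in $L^2_tH^{\a/2}$. The limit $U_\infty$ is defined on $(-\infty,0)\times\{y_n>-d_\infty\}$, and $\av{\osc_RU_\infty}{R}\lesssim R^{1+\g}$ for $R\geq1$.

Let $\Psi$ be a test function for the model. We use $\psi=\Psi/w(ry)$ in the equation for $U$ and pass to the limit in \eqref{e:split}. The near part converges because, by (b) and (c), the ratio of the kernel to $w_\infty\phi(y-z)$ tends to $1$ locally uniformly. The far part converges because the tails are uniformly small. Thus
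\[
\ddt\int U_\infty\Psi+w_\infty\cE^0(U_\infty,\Psi)=0 .
\]
After a rescaling of time, Lemma~\ref{l:liou} gives $U_\infty=b\cdot y+c(t)$, with $b_n=0$ if $d_\infty<\infty$. In either case the slope $\ell+\th r^\g b$ is eventually allowed at scale $r$. By strong convergence, $\omega(r)=o(\th r^{1+\g})$. This contradicts \eqref{e:bad}.
\end{proof}

\medskip

\noindent\textsc{Conclusion}. Let $K(t_0)=\|u_0\|_{C^{1+\g}}e^{-\k t_0}$. By \eqref{e:AV}, $|V|\lesssim K(t_0)$ on $(t_0-1,t_0)$. The functional \eqref{e:F} is present on this interval only when $t_0<1$, and then it obeys \eqref{e:Fb}. So Lemma~\ref{l:main} applies to $V/(CK(t_0))$ in the chart centered at any point $(t_0,x)\in[0,\infty)\times\overline\O$.

The charts are uniformly $C^2$. Returning to the variable $a$, we obtain a vector $G(t_0,x)$ with $|G|\lesssim K(t_0)$ such that, for all sufficiently small $R$,
\[
R^{-n-\a}\int_{t_0-R^\a}^{t_0}\inf_c\int_{\O\cap B_R(x)}|V(t,a)-G(t_0,x)\cdot a-c|^2\,da\,dt\lesssim K(t_0)^2R^{2+2\g}.
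\]
Comparing these bounds on nested cylinders, we find for nearby points that
\[
|G(t,x)-G(t',x')|\lesssim K(t)\big(|x-x'|+|t-t'|^{1/\a}\big)^\g .
\]
Moreover $\n V=G$ in the sense of distributions. To check this, split a test function by a partition of unity subordinate to cylinders of size $R$. Each piece pairs with $\n V-G$ to give $O(R^\g)$ times the volume of its cylinder, and we let $R\to0$.

Since $V$ is continuous in $L^2$, we conclude that $\|V(t)\|_{C^{1+\g}}\lesssim K(t)$ for all $t\geq0$. For $x\in\p\O$ we have $d=0$, and hence $\ell_n=0$. The matrix $\n(X(t_0)\circ\Phi)(0)=cO$ sends $e_n$ to a normal of $X(t_0,\O)$, so this is the Neumann condition. The proofs of Proposition~\ref{p:lin} and Theorem~\ref{t:sharp} are complete.

\end{document}
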